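\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\opnm}{\operatorname}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multipliers and eigenfunction expansions]{On multipliers and eigenfunction expansions for the solution operators of quadratic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleman and Viola realized the solution operator $\exp(-tQ)$ of a supersymmetric quadratic operator, for every complex $t$, as a graph closure from the span of the eigenfunctions. They characterized its boundedness by the convexity of one quadratic form. We show that the same condition yields a multiplier theorem for all bounded holomorphic functions on a computable sector, and that holomorphy on this sector is necessary for every multiplier which is bounded uniformly under dilations. The graph closure can then be replaced by an explicit summation of the eigenfunction series. In every dimension, and at critical times as well, we determine when the series itself converges and find the exact order of its remainder. This extends the estimates for return to equilibrium to all times at which the solution operator is bounded.
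\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and summary of results}

The classical way to solve
\[
\partial_t u+Qu=0,\qquad u(0,\cdot)\in L^2(\R^n),
\]
is to expand the initial data in eigenfunctions of $Q$. For the harmonic oscillator these are orthogonal. The series then converges for $\Re t\geq0$, even after its terms are multiplied by an arbitrary bounded sequence. We ask how much of this survives for the non-selfadjoint operators
\begin{equation}\label{eq.Q}
Q=B(D_x-A_-x)\cdot(D_x-A_+x),\qquad A_\pm^\top=A_\pm,\quad \pm\Im A_\pm>0,
\end{equation}
where $B$ is any complex matrix. Up to additive constants, this class contains the elliptic and weakly elliptic quadratic operators.

Aleman and Viola \cite[Prop.~3.3, Lem.~2.2]{AV} showed that such a $Q$ is unitarily equivalent to $Mz\cdot\partial_z$, for some matrix $M$, acting on the space $H_\Phi$ of entire functions on $\C^n$ with norm
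\begin{equation}\label{eq.Phi}
\|u\|^2=\pi^{-n}\int|u|^2e^{-2\Phi}\,dL,\qquad 2\Phi(z)=|z|^2-\Re(Hz\cdot z).
\end{equation}
Here $dL$ is Lebesgue measure and $H$ is a symmetric matrix with singular values $1>h=h_1\geq\dots\geq h_n\geq0$. We make this identification throughout. The solution operator is $\exp(-tQ)u=u(e^{-tM}\cdot)$ on its maximal domain. The generalized eigenfunctions of $Q$ are $u_\alpha=(G^{-1}z)^\alpha$, where $G^{-1}MG$ is in Jordan form.

The main theorem of that work \cite[Thm.~1.1]{AV} states that, for all $t\in\C$, the operator $\exp(-tQ)$ is closed and the $u_\alpha$ span a core. It is bounded exactly when
\begin{equation}\label{eq.AV}
\Phi(e^{tM}z)-\Phi(z)
\end{equation}
is convex, and compact exactly when \eqref{eq.AV} is strictly convex.

Let $\pi_m$ take an entire function to its homogeneous part of degree $m$. This is the projection onto the energy level $\opnm{Span}\{u_\alpha:|\alpha|=m\}$. Put $\Pi_m=\pi_0+\dots+\pi_m$ and $N=z\cdot\partial_z$. We study
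\begin{equation}\label{eq.series}
f(N)\exp(-tQ)=\sum_{m=0}^\infty f(m)\exp(-tQ)\pi_m,
\end{equation}
defined precisely in Section \ref{ss.def}. For $f=1$ this is the eigenfunction series of the solution operator.

Work subsequent to \cite{AV} has computed the norm of $\exp(-tQ)$ \cite{Vi16,Vi17,Vi22}, related \eqref{eq.AV} to positive canonical transformations \cite{Vi17,CHS}, and found the polar decomposition in the accretive case \cite{AB}. Less is known about the series, an approach which is set aside in \cite[Sec.~1.3]{AV}. In dimension one, Davies and Kuijlaars \cite{DK} found the exponential growth rate of $\|\pi_m\|$, and with it a critical time before which the series diverges and after which it converges. The polynomial factor in $\|\pi_m\|$ appears in \cite{He,Vi13}. In higher dimensions, \cite{HSV,Vi13} give exponential upper bounds for the projections, which yield convergence for large times, and \cite{Vi13} gives a formula for the norms of rank-one spectral projections.

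To state our results, write $|z|_\Phi=(2\Phi(z))^{1/2}$. This is a Euclidean norm on $\C^n\simeq\R^{2n}$, and we denote the induced matrix norm by $\|\cdot\|_\Phi$. Define the $\pi$-periodic function
\[
\gamma_t(\theta)=\log\|e^{-i\theta}e^{-tM}\|_\Phi .
\]
Convexity of \eqref{eq.AV} means $\gamma_t(0)\leq0$. We use the rest of the graph of $\gamma_t$ through
\[
\rho(t)=\max_\theta e^{\gamma_t(\theta)},\qquad
\omega_\pm(t)=\arctan\,\sup_{\theta>0}\frac{\gamma_t(\pm\theta)}{\theta}.
\]
The angles are defined when $\gamma_t(0)\le0$. They lie in $[0,\arcsin h]$, and they vanish exactly when $\rho(t)\leq1$ (Lemma \ref{lem.gamma}).

For $0<\omega_\pm<\pi/2$, set
\begin{equation}\label{eq.sector}
\Sigma=\{-\omega_-<\arg\lambda<\omega_+\},\qquad
\Sigma^*=\{s:\Re(s\lambda)\geq0\text{ for all }\lambda\in\Sigma\}.
\end{equation}
Let $H^\infty(\Sigma)$ consist of the bounded functions on $\Sigma\cup\{0\}$ which are holomorphic in $\Sigma$.

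\begin{theorem}\label{thm.mult}
Let $Q$ be as in \eqref{eq.Q}, let $t\in\C$, and let $\Sigma$ be as in \eqref{eq.sector}.
\begin{enumerate}[(i)]
\item For every bounded $f$ on $\N$, the operator $f(N)\exp(-tQ)$ is closed, and the $u_\alpha$ span a core.
\item This operator is bounded for every $f\in H^\infty(\Sigma)$ if and only if
\begin{equation}\label{eq.cone}
\Phi(e^se^{tM}z)-\Phi(z)
\end{equation}
is convex for every $s\in\Sigma^*$. Equivalently, \eqref{eq.AV} is convex and $\omega_\pm\geq\omega_\pm(t)$. The norm is then at most $C\sup|f|$. The operator is compact for every $f\in H^\infty(\Sigma)$ if and only if \eqref{eq.cone} is strictly convex for every $s\in\Sigma^*$.
\item Suppose that \eqref{eq.AV} is convex and $\rho(t)>1$. Let $f$ be bounded and continuous on $[0,\infty)$, with
\[
B_f=\sup_{\eps>0}\|f(\eps N)\exp(-tQ)\|<\infty .
\]
Then $f$ extends holomorphically to $\{-\omega_-(t)<\arg\lambda<\omega_+(t)\}$. On each closed subsector, $|f|\leq CB_f$ with $C$ independent of $f$.
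\end{enumerate}
\end{theorem}

When $\omega_\pm\geq\arcsin h$, the conditions in (ii) reduce to the case $s=0$, and the choice $f=1$ gives the conclusions of \cite[Thm.~1.1]{AV}. For $t\neq0$ the optimal sector may be much narrower than this. The unboundedness of $f(N)$ is then compensated by $\exp(-tQ)$.

We can now replace the graph closure by a formula. By a \emph{summation method} we mean a continuous $f$ on $[0,\infty)$ with $f(0)=1$ and $f(x)=O(e^{-cx})$ for every $c>0$. We say that $f$ \emph{works at time $t$} if
\begin{equation}\label{eq.sum}
\exp(-tQ)u=\lim_{\eps\to0^+}\sum_{m=0}^\infty f(\eps m)\exp(-tQ)\pi_mu
\end{equation}
in norm for every $u$ in the domain of $\exp(-tQ)$. For each $\eps>0$ the series converges absolutely.

\begin{theorem}\label{thm.sum}
A summation method works at every $t\in\C$, including the times when $\exp(-tQ)$ is unbounded, if and only if it has a bounded holomorphic extension to $\{|\arg\lambda|<\arcsin h\}$. (For $h=0$ there is no condition.)

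If $\exp(-tQ)$ is bounded and $\beta>1$, then $f(x)=e^{-x^\beta}$ works at time $t$ if and only if $\beta\,\omega_\pm(t)\leq\pi/2$ for both signs. At such a time, a compactly supported method works if and only if $\rho(t)\leq1$.
\end{theorem}

Ordinary convergence depends on how the terms are grouped. Let $\Lambda$ be a subgroup of $\Z^n$ whose cosets meet $\N^n$ in finite sets. For a coset $c$, let $\pi_c$ retain the terms $u_\alpha$, $\alpha\in c$, of the Taylor series. Set
\[
\mathbb K_\Lambda=\{G\opnm{diag}(\mu)G^{-1}:\ |\mu_1|=\dots=|\mu_n|=1,\ \mu^k=1\text{ for all }k\in\Lambda\}.
\]
The choice $\Lambda=\{0\}$ gives the expansion in individual eigenfunctions, and $\Lambda=\{\sum k_j=0\}$ gives the expansion by levels. If the eigenvalues $\lambda_j$ of $M$ lie in an open half-plane bounded by a line through $0$, then $\Lambda=\{\sum k_j\lambda_j=0\}$ gives the expansion by eigenvalues.

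\begin{theorem}\label{thm.conv}
For every $t\in\C$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\sup_c\|\exp(-tQ)\pi_c\|<\infty$;
\item $\exp(-tQ)$ is bounded, and $\sum_c\exp(-tQ)\pi_cu$ converges unconditionally to $\exp(-tQ)u$ for every $u$;
\item $\|ge^{-tM}\|_\Phi\leq1$ for every $g\in\mathbb K_\Lambda$.
\end{enumerate}
In particular, the expansion by levels converges strongly if and only if $\rho(t)\leq1$.
\end{theorem}

We turn to the remainder. Maximizing over phases gives, with $E=e^{-tM}$,
\begin{equation}\label{eq.rho}
\rho(t)^2=\max_{|z|=1}\frac{|Ez|^2+|HEz\cdot Ez|}{|z|^2-|Hz\cdot z|}.
\end{equation}
At each maximizer, count how many of the two numbers $Hz\cdot z$ and $HEz\cdot Ez$ are nonzero. Let $4\nu(t)$ be the smallest such count, so that $\nu(t)\in\{0,\frac14,\frac12\}$.

\begin{theorem}\label{thm.rate}
For every $t\in\C$, with constants independent of $m\geq1$,
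\[
\|\exp(-tQ)\pi_m\|\asymp m^{-\nu(t)}\rho(t)^m .
\]
If $\exp(-tQ)$ is bounded, then $\|\exp(-tQ)(1-\Pi_m)\|$ has the same order, except when $\rho(t)=1$ and $\exp(-tQ)$ is not compact, in which case it is $\asymp1$. Moreover, $\nu(t)=\frac12$ whenever $\gamma_t(0)<\log\rho(t)$.

Consequently, the expansion by levels converges in operator norm if and only if $\rho(t)\leq1$ and $\exp(-tQ)$ is compact. It converges absolutely if and only if $\rho(t)<1$.
\end{theorem}

For $t=0$ and $h>0$, this gives $\|\pi_m\|\asymp m^{-1/2}\big(\frac{1+h}{1-h}\big)^{m/2}$ in every dimension. Our last result is uniform in $t$ and in $M$.

\begin{theorem}\label{thm.unif}
For every $t\in\C$ and every bounded $f$ on $\N$,
\begin{equation}\label{eq.unif}
\|f(N)\exp(-tQ)\|\leq\prod_{j=1}^n\Big(\frac{1+h_j}{1-h_j}\Big)^{1/4}\ \sup_m|f(m)|\rho(t)^m .
\end{equation}
For each $H$, this is the best constant valid for all $M$. There is $c>0$, depending only on $h$, such that whenever $\exp(-tQ)$ is bounded and $m\geq0$,
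\begin{equation}\label{eq.return}
\frac{c}{\sqrt{m+1}}\,\rho(t)^{m+1}\leq\|\exp(-tQ)(1-\Pi_m)\|\leq2\Big(\frac{1+h}{1-h}\Big)^{n/4}\rho(t)^{m+1}.
\end{equation}
\end{theorem}

Since $\rho(t)\asymp\|e^{-tM}\|$, this contains the estimate of \cite[Thm.~1.4]{AV}, which is stated for fixed $m$ and large real $t$. By Theorem \ref{thm.rate} and Remark \ref{rem.nu}, neither power of $m$ in \eqref{eq.return} can be improved.

The rest of the introduction gives examples and describes the limits of these results. Section \ref{s.Fock} reduces multipliers to one complex variable and proves Theorems \ref{thm.mult}--\ref{thm.conv}. Section \ref{s.return} proves Theorems \ref{thm.rate} and \ref{thm.unif}.

\subsection{Examples}

We take $M$ and $H$ from \cite[Sec.~1.2]{AV}, and we let $t$ be real.

\subsubsection{The rotated harmonic oscillator}
For $Q=\frac12(D_x^2+e^{2i\vartheta}x^2-e^{i\vartheta})$ with $0<\vartheta<\pi/2$, one has $M=e^{i\vartheta}$ and $H=\sin\vartheta$. Computing the norm of a $2\times2$ matrix gives
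\[
\gamma_t(\theta)=\opnm{arsinh}\big(\tan\vartheta\,|\sin(\theta+t\sin\vartheta)|\big)-t\cos\vartheta .
\]
The critical time of \cite{DK} is $t_*=\opnm{arsinh}(\tan\vartheta)/\cos\vartheta$. At $t_*$ the series converges unconditionally on every vector. It also converges in operator norm, with error $\asymp m^{-1/2}$, unless $t_*\sin\vartheta\in\frac\pi2+\pi\Z$, in which case it does not.

For $\vartheta=5\pi/12$ one has $t_*\approx7.83$, while the solution operator is already bounded at $t=3.3$. Formula \eqref{eq.sum} with $f(x)=e^{-x^\beta}$ holds for all $t\in\C$ exactly when $1<\beta\leq6/5$.

\subsubsection{The Fokker--Planck quadratic model}
For
\[
Q=\tfrac12(x_2^2-\partial_{x_2}^2-1)+a(x_1\partial_{x_2}-x_2\partial_{x_1}),\qquad a>\tfrac12,
\]
one has $H=0$ and $M=\left(\begin{smallmatrix}0&-a\\a&1\end{smallmatrix}\right)$. Both eigenvalues of $M$ have real part $\frac12$, and the inner product of the unit eigenvectors has modulus $1/(2a)$. For $\Lambda=\{0\}$ it follows that
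\[
\max_{g\in\mathbb K_\Lambda}\|ge^{-tM}\|^2=e^{-t}\,\frac{2a+1}{2a-1}.
\]
So the expansion of this contraction semigroup in individual eigenfunctions converges for all initial data exactly when $t\geq\log\frac{2a+1}{2a-1}$.

\subsection{Related methods and remaining questions}

Summation with the factors $e^{-\eps\lambda^\beta}$ goes back, for non-selfadjoint operators, to Lidskii \cite{Li}. At $t=0$, sufficiency in Theorem \ref{thm.mult} is essentially the known calculus for sectorial operators. Also at $t=0$, part (iii) is the analogue of a theorem of Hebisch, Mauceri and Meda \cite{HMM} on Ornstein--Uhlenbeck multipliers in $L^p$. To treat general $t$, we pass through a weight which is no longer quadratic, namely the upper envelope of a family of dilates of $\Phi$.

We do not find an explicit necessary and sufficient condition for the boundedness of one arbitrary multiplier. Proposition \ref{prop.lines} only reduces that question to one variable. Nor do we determine the exact growth permitted at the edges of the sector in Theorem \ref{thm.mult}(iii). No growth is possible at $t=0$, but Remark \ref{rem.edge} shows that some is possible at other times.

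\section{Multipliers of solution operators on Fock spaces}\label{s.Fock}

\subsection{Definition of the operators}\label{ss.def}

We fix $E=e^{-tM}$ and drop $t$ from $\gamma_t$, $\rho(t)$ and $\nu(t)$. Every invertible matrix is an exponential, so all statements apply to any invertible $E$. For a bounded sequence $a=(a_m)$ and an entire function $u$, put
\[
T_au(z)=\sum_{m}a_m(\pi_mu)(Ez).
\]
By the Cauchy estimates, $T_a$ is continuous for locally uniform convergence. Since $u\mapsto ue^{Hz\cdot z/2}$ is unitary from $H_\Phi$ onto the standard Fock space $\F$ (the case $H=0$), we have
\begin{equation}\label{eq.point}
|u(z)|\leq\|u\|e^{\Phi(z)}.
\end{equation}
Hence $T_a$ is closed on $\{u\in H_\Phi:T_au\in H_\Phi\}$. For $a_m=f(m)$ this operator is the meaning of \eqref{eq.series}, and we write $T=\exp(-tQ)$.

The polynomials are dense in $H_\Phi$ \cite[Thm.~2.12]{AV}. A bound for $T_a$ on polynomials therefore extends to all of $H_\Phi$. We put $\|T_a\|=\infty$ if there is no such bound.

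Let $|\xi|_*=\max\{\Re(\xi\cdot z):|z|_\Phi\leq1\}$ be the dual norm. Completing the square gives
\begin{equation}\label{eq.plane}
\|e^{\xi\cdot z}\|=\|1\|\,e^{|\xi|_*^2/2}.
\end{equation}

\begin{lemma}\label{lem.gamma}
The function $\gamma$ has Lipschitz constant at most $h/\sqrt{1-h^2}$. If $\gamma(0)\leq0$, then $0\leq\omega_\pm(t)\leq\arcsin h=\omega_\pm(0)$. Both angles vanish if $\rho\leq1$, and both are positive if $\rho>1$.
\end{lemma}

\begin{proof}
For $|z|=1$ we have $|e^{-i\theta}z|_\Phi^2=1-r\cos(2\theta-\theta_0)$, where $r=|Hz\cdot z|\leq h$. The derivative of $\log|e^{-i\theta}z|_\Phi$ in $\theta$ has extreme values $\pm r/\sqrt{1-r^2}$. Taking a supremum over vectors gives the Lipschitz bound, and so $\omega_\pm(t)\le\arcsin h$. By Takagi's factorization, $r=h$ is attained. Adjusting the phase of $z$ so that an extreme value occurs at $\theta=0$ gives $\omega_\pm(0)=\arcsin h$. The remaining claims follow from the periodicity of $\gamma$.
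\end{proof}

\subsection{Restriction to complex lines}

For $\eta\in\C$ with $|\eta|\leq h$, let $\F_\eta$ be the space \eqref{eq.Phi} in one variable $w$, with $H=\eta$. To a unit vector $z\in\C^n$ we attach
\[
\kappa=|Ez|,\quad z'=\frac{Ez}{\kappa},\quad \eta=Hz\cdot z,\quad \eta'=Hz'\cdot z',\quad
\rho_z^2=\kappa^2\frac{1+|\eta'|}{1-|\eta|}.
\]
Then $\rho=\max\rho_z$ by \eqref{eq.rho}. Define $T_a^z:\F_{\eta'}\to\F_\eta$ by $T^z_aw^m=a_m\kappa^mw^m$, so that
\begin{equation}\label{eq.restrict}
(T_au)(wz)=T_a^z[u(\cdot\,z')](w).
\end{equation}
Let $S(a_0,a_1,\dots)=(0,a_0,a_1,\dots)$ be the shift.

\begin{lemma}\label{lem.shift}
There is $C_h$, depending only on $h$, such that $\|T^z_{Sa}\|\leq C_h\kappa\|T^z_a\|$.
\end{lemma}

\begin{proof}
Let $\cN=w\partial_w+1$. On monomials one checks that
\[
T^z_{Sa}=\kappa\,(w\cN^{-1/2})\,T^z_a\,(\cN^{-1/2}\partial_w).
\]
It suffices to bound the two outer factors on $\F_\eta$, uniformly for $|\eta|\leq h$.

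Multiplication by $e^{\eta w^2/2}$ takes $\F_\eta$ to $\F_0$. It turns $\partial_w$ into $\partial_w-\eta w$ and $\cN$ into $L-\eta w^2$, where $L=w\partial_w+1\geq1$ is self-adjoint on $\F_0$. Using the orthonormal basis $w^k/\sqrt{k!}$, we find
\[
\|wv\|,\|\partial_wv\|\leq\|L^{1/2}v\|,\qquad \|w^2v\|\leq\|(L+1)v\|,\qquad\|\partial_w^2v\|\leq\|Lv\|.
\]
In particular $|\langle w^2v,v\rangle|\leq\langle Lv,v\rangle$. On the domain of $L$, the operators $L-\eta w^2$ and $L-\bar\eta\partial_w^2$ therefore have real part at least $1-h$. After adding $1$, both are invertible by a Neumann series. So they are maximal accretive and adjoint to each other, and
\[
\|Lv\|\leq C\|\cN v\|,\qquad\|Lv\|\leq C\|\cN^*v\|,
\]
with $C$ depending only on $h$.

Kato's form of the Heinz inequality \cite{Ka} states that, for maximal accretive operators, the inequality $\|Lv\|\leq C\|\cN v\|$ on the domain of $\cN$ implies $\|L^{1/2}v\|\leq c_0C^{1/2}\|\cN^{1/2}v\|$ on the domain of $\cN^{1/2}$, with $c_0$ absolute. This bounds $w\cN^{-1/2}$ and $(w-\bar\eta\partial_w)(\cN^*)^{-1/2}$. The adjoint of the latter extends $\cN^{-1/2}(\partial_w-\eta w)$.
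\end{proof}

\begin{proposition}\label{prop.lines}
There is $C=C(H,E)$ such that, for every bounded sequence $a$,
\[
\sup_{|z|=1}\|T_a^z\|\leq\|T_a\|\leq C\sup_{|z|=1}\|T^z_a\|.
\]
\end{proposition}

\begin{proof}
Restriction to a complex line through $0$ is a contraction on standard Fock spaces. Hence $u\mapsto u(\cdot\,z)$ is a contraction from $H_\Phi$ to $\F_\eta$. Given $v\in\F_{\eta'}$, the function
\[
u(y)=v(\langle y,z'\rangle)\exp\big(\tfrac12\eta'\langle y,z'\rangle^2-\tfrac12Hy\cdot y\big)
\]
satisfies $\|u\|=\|v\|$ and $u(\cdot\,z')=v$. With \eqref{eq.restrict}, this gives the first inequality.

For the second, let $\sigma$ be normalized measure on the unit sphere. Polar coordinates give
\begin{equation}\label{eq.polar}
\|u\|^2=\frac1{(n-1)!}\int\|w^{n-1}u(wz)\|_{\F_\eta}^2\,d\sigma(z).
\end{equation}
For a polynomial $u$,
\[
w^{n-1}(T_au)(wz)=\kappa^{1-n}\,T^z_{S^{n-1}a}[w^{n-1}u(wz')].
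\]
By Lemma \ref{lem.shift}, the norm of this function is at most $C_h^{n-1}\|T_a^z\|\,\|w^{n-1}u(wz')\|_{\F_{\eta'}}$. We square, integrate in $z$, and use \eqref{eq.polar} again. This is permitted, at the cost of a constant, because $z\mapsto z'$ is a diffeomorphism of the sphere.
\end{proof}

Let $\delta_m$ be the indicator sequence of $\{m\}$.

\begin{lemma}\label{lem.one}
With constants depending only on $h$,
\[
\|T^z_{\delta_m}\|\asymp\rho_z^m\,(1+m|\eta|)^{-1/4}(1+m|\eta'|)^{-1/4}.
\]
\end{lemma}

\begin{proof}
The operator has rank one. In polar coordinates,
\[
\|w^m\|^2_{\F_\eta}=\frac{m!}{2\pi}\int_{-\pi}^\pi(1-|\eta|\cos\theta)^{-m-1}d\theta .
\]
The functions $w^ke^{-\eta'w^2/2}/\sqrt{k!}$ form an orthonormal basis of $\F_{\eta'}$. So the $m$-th Taylor coefficient, as a functional on $\F_{\eta'}$, has squared norm
\[
\sum_{2j\le m}\frac{|\eta'/2|^{2j}}{(j!)^2(m-2j)!}=\frac1{2\pi\,m!}\int_{-\pi}^\pi(1+|\eta'|\cos\theta)^md\theta .
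\]
The product of these two quantities and $\kappa^{2m}$ is $\|T^z_{\delta_m}\|^2$. For $0\leq r\leq h$ and $|\theta|\leq\pi$, both $\log\frac{1+r}{1+r\cos\theta}$ and $\log\frac{1-r\cos\theta}{1-r}$ are comparable to $r\theta^2$. The estimate follows.
\end{proof}

In particular, $\|\pi_m\|$ and $\|T\pi_m\|$ grow at most exponentially in $m$.

\subsection{The criterion for boundedness and compactness}

\begin{proof}[Proof of Theorem \ref{thm.mult}(ii)]
A quadratic form is convex exactly when it is nonnegative. So \eqref{eq.cone} is convex if and only if $\|e^{-s}E\|_\Phi\leq1$, that is, $\gamma(\Im s)\leq\Re s$. Strict convexity corresponds to strict inequality. The cone $\Sigma^*$ is given by the two inequalities $\Re s\geq\pm\Im s\,\tan\omega_\pm$, so the two forms of the condition agree.

For $s\in\Sigma^*$, the function $f(\lambda)=e^{-s\lambda}$ lies in $H^\infty(\Sigma)$, and $f(N)Tu=u(e^{-s}E\,\cdot)$. Necessity of both conditions therefore follows from \cite[Thm.~1.1]{AV}.

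Now assume convexity for all $s\in\Sigma^*$, and fix a unit vector $z$. Define
\[
\psi(w)=\sup_{s\in\Sigma^*}\Phi(e^{-s}wz'),\qquad\|v\|_\psi^2=\pi^{-1}\int_\C|v|^2e^{-2\psi}dL .
\]
Since $0\in\Sigma^*\subset\{\Re s\geq0\}$, we have $\psi(w)\asymp|w|^2$. Moreover,
\[
\Phi(wz')\leq\psi(w),\qquad\psi(\kappa w)\leq\Phi(wz),\qquad\psi(e^{-s}w)\leq\psi(w)\quad(s\in\Sigma^*).
\]
The second inequality is the hypothesis, and the third holds because $\Sigma^*$ is closed under addition. Changing variables, we obtain
\begin{equation}\label{eq.three}
\|v\|_\psi\leq\|v\|_{\F_{\eta'}},\qquad\|v(\kappa\,\cdot)\|_{\F_\eta}\leq\kappa^{-1}\|v\|_\psi,\qquad\|e^{-s\cN}v\|_\psi\leq\|v\|_\psi,
\end{equation}
where $e^{-s\cN}v=e^{-s}v(e^{-s}\cdot)$.

Consider $\cN$ on the polynomials of degree at most $m$, with the norm $\|\cdot\|_\psi$. Differentiating the last inequality at $s=0$ along rays of $\Sigma^*$ shows that its numerical range lies in $\overline\Sigma$. The theorem of Crouzeix and Palencia \cite{CP} states that $\|F(X)\|$ is at most $1+\sqrt2$ times the maximum of $|F|$ on the numerical range of a matrix $X$, for $F$ holomorphic near that set. We apply it to $F=f(\cdot+\delta)$ and let $\delta\to0^+$. This gives
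\[
\|f(\cN)v\|_\psi\leq(1+\sqrt2)\sup|f|\,\|v\|_\psi
\]
for every polynomial $v$. By \eqref{eq.three}, the sequence $b_m=f(m+1)$ satisfies $\|T^z_b\|\leq(1+\sqrt2)\kappa^{-1}\sup|f|$. Since $(f(m))_m=f(0)\delta_0+Sb$, Lemmas \ref{lem.shift} and \ref{lem.one} and Proposition \ref{prop.lines} give $\|f(N)T\|\leq C\sup|f|$.

Finally, assume strict convexity for all $s\in\Sigma^*$. The function $\gamma$ is bounded and continuous, and $\Re s\to\infty$ as $s\to\infty$ in $\Sigma^*$. So $\gamma(\Im s)+\delta\leq\Re s$ on $\Sigma^*$ for some $\delta>0$, and the bound just proved applies to the matrix $e^\delta E$. Thus $f(N)T$ is the product of a bounded operator and $u\mapsto u(e^{-\delta}\cdot)$, which is compact by \cite[Thm.~1.1]{AV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mult}(i)]
Closedness was noted in Section \ref{ss.def}. Choose $\beta>1$ with $\beta\arcsin h\leq\pi/2$, and let $R_\eps=\sum_m e^{-(\eps m)^\beta}\pi_m$. By part (ii) at $t=0$, these operators are uniformly bounded. They therefore tend strongly to the identity as $\eps\to0^+$. If $u$ is in the domain of $T_a$, then $R_\eps u\to u$ and $T_aR_\eps u=R_\eps T_au\to T_au$. The series for $R_\eps u$ converges absolutely in the graph norm, and its partial sums are polynomials.
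\end{proof}

For part (iii), we first show that boundedness forces a generating function to continue analytically.

\begin{lemma}\label{lem.borel}
If $a$ is a bounded sequence and $T_a$ is bounded, then $\sum_m a_me^{ms}$ continues from large negative $\Re s$ to a holomorphic function on the connected set
\[
U=\{s:\Re s<\gamma(\Im s)\}.
\]
On each compact subset of $U$ it is bounded by $C\|T_a\|$, with $C$ independent of $a$.
\end{lemma}

\begin{proof}
Let $F(w)=\sum a_mw^m/m!$, so that $T_ae^{\xi\cdot z}=F(\xi\cdot Ez)$. Let $|z|_\Phi=|\xi|_*=1$ and $w=\xi\cdot Ez$. Applying \eqref{eq.point} and \eqref{eq.plane} to $\sqrt r z$ and $\sqrt r\xi$ gives
\[
|F(rw)|\leq\|1\|\,\|T_a\|\,e^r,\qquad r\geq0 .
\]
We use P\'olya's theorem \cite[Ch.~5]{Bo}: the Borel transform of an entire function of exponential type is holomorphic outside the conjugate indicator diagram, and it is given there by Laplace integrals along rays. Thus $\mathcal B(\mu)=\sum a_m\mu^{-m-1}$ continues to the complement of
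\[
\bigcap_w\{\mu:\Re(\mu w)\leq1\}=\{\mu:\|\mu E\|_\Phi\leq1\},
\]
and $\mathcal B(\mu)=w\int_0^\infty F(rw)e^{-r\mu w}dr$ when $\Re(\mu w)>1$. Choosing $z$ and $\xi$ with $\Re(\mu w)=\|\mu E\|_\Phi$ gives
\[
|\mathcal B(\mu)|\leq C\|T_a\|/(\|\mu E\|_\Phi-1).
\]
The required continuation is $e^{-s}\mathcal B(e^{-s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mult}(iii)]
Let $g(y)=f(e^y)$. Testing $f(\eps N)T$ on a linear eigenfunction of $T$ shows that $\|g\|_\infty\leq CB_f$. By Lemma \ref{lem.borel} and differentiation in $s$,
\[
\mathcal G(y,s)=\sum_{m\geq1}m\,g(y+\log m)e^{ms}
\]
continues to $s\in U$. It is bounded by $CB_f$, uniformly in $y\in\R$ and locally uniformly in $s$. It is continuous in $y$ by Vitali's theorem.

The Lipschitz summation formula states that, for $\Re s<0$ and $|\Im\tau|\leq\frac12$,
\begin{equation}\label{eq.lip}
\ell(\tau,s):=\sum_{m\geq1}m^{1+i\tau}e^{ms}=\Gamma(2+i\tau)\sum_{k\in\Z}(2\pi ik-s)^{-2-i\tau},
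\end{equation}
with principal branches. The right-hand side is holomorphic for $s\notin2\pi i\Z+[0,\infty)$. This region contains $U$, because $\gamma(0)\leq0$. For $\varphi\in C_c^\infty(\R)$ we have the identity of Fourier multipliers
\begin{equation}\label{eq.conv}
\varphi(D_y)\mathcal G(\cdot,s)=\big(\varphi\,\ell(\cdot,s)\big)(D_y)g,\qquad s\in U .
\end{equation}
Indeed, it holds term by term for large negative $\Re s$, and both sides are holomorphic on $U$.

Let $0<\omega<\omega_+(t)$. By periodicity there is $\theta\in(0,\pi)$ with $\theta\tan\omega<\gamma(\theta)$. Fix $s=\theta\tan\omega+i\theta\in U$. Then $\arg(-s)=-\frac\pi2-\omega$, while for some $\delta>0$ we have $\arg(2\pi ik-s)\geq-\frac\pi2-\omega+\delta$ for all $k\neq0$. So the term $k=0$ dominates the sum in \eqref{eq.lip} as $\Re\tau\to-\infty$. By Stirling's formula,
\[
|\ell(\tau,s)|\geq ce^{\omega|\Re\tau|},\qquad\Re\tau\leq-C,\quad|\Im\tau|\leq\tfrac12 .
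\]

Take $\chi\in C_c^\infty((-1,1))$ with $\sum_j\chi(\cdot-j)=1$, and put $g_j=\chi(D_y-j)g$. For large negative $j$, use $\varphi=\chi(\cdot-j)/\ell(\cdot,s)$ in \eqref{eq.conv}. By the Cauchy estimates, $\|\varphi\|_{C^2}\leq Ce^{-\omega|j|}$. Since $\varphi$ is supported in an interval of length $2$, the same bound holds for the $L^1$ norm of its Fourier transform. For the remaining $j$ we use $\|g_j\|_\infty\leq C\|g\|_\infty$. Hence
\[
\|g_j\|_\infty\leq CB_fe^{-\omega|j|},\qquad j\leq0 .
\]
The same argument with $\Im s<0$ g<br>ives $\|g_j\|_\infty\leq CB_fe^{-\omega'j}$ for $j\geq0$, whenever $0<\omega'<\omega_-(t)$.

The spectrum of $g_j$ lies in $[j-1,j+1]$. So $g_j$ is entire and $|g_j(y+iv)|\leq e^{|v|-jv}\|g_j\|_\infty$. The series $\sum g_j$, which converges to $g$ as a tempered distribution, thus converges uniformly on closed substrips of $\{-\omega'<\Im y<\omega\}$, with sum $O(B_f)$. Since $\omega$ and $\omega'$ were arbitrary, this proves the claim.
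\end{proof}

\subsection{Consequences for eigenfunction expansions}

\begin{proof}[Proof of Theorem \ref{thm.conv}]
Assume (iii), and let $\Psi(z)=\max_{g\in\mathbb K_\Lambda}\Phi(gz)$. Then $\Phi\leq\Psi$ and $\Psi(Ez)\leq\Phi(z)$. Writing $\|\cdot\|_\Psi$ for the norm with weight $\Psi$, we obtain
\[
\|u\|_\Psi\leq\|u\|,\qquad\|Tu\|\leq|\det E|^{-1}\|u\|_\Psi .
\]
The group $\mathbb K_\Lambda$ preserves $\Psi$ and Lebesgue measure, and it acts on $u_\alpha$ by the character $\mu^\alpha$. By duality for the torus, two such characters coincide exactly when their indices lie in the same coset of $\Lambda$. So the $\pi_cu$ are orthogonal for $\|\cdot\|_\Psi$. For every polynomial $u$ and all coefficients $a_c$, it follows that
\begin{equation}\label{eq.uncond}
\Big\|\sum_ca_cT\pi_cu\Big\|\leq|\det E|^{-1}\sup|a_c|\,\|u\|.
\end{equation}
Thus $T$ and all finite subsums of the series are uniformly bounded. The series terminates on polynomials, which are dense, so (ii) holds.

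The uniform boundedness principle shows that (ii) implies (i).

Assume (i), and let $g\in\mathbb K_\Lambda$ and $E_1=gE$. If $p$ is a polynomial of degree at most $m$, then $p(E_1\cdot)$ is a sum of at most $(m+1)^n$ terms $T\pi_cp$ with unimodular coefficients. Hence
\[
\|p(E_1\cdot)\|\leq C(m+1)^n\|p\|.
\]
Fix $\xi$, and let $p$ be the Taylor polynomial of $e^{r\xi\cdot z}$ of degree $\lceil Kr^2\rceil$. The norms of $(\xi\cdot z)^k$ and $(\xi\cdot E_1z)^k$ are at most $C^{k+1}\sqrt{k!}$. So, for $K$ large, the Taylor remainders of $e^{r\xi\cdot z}$ and $e^{r\xi\cdot E_1z}$ have bounded norms as $r\to\infty$. By \eqref{eq.plane},
\[
e^{r^2|E_1^\top\xi|_*^2/2}\leq Cr^{2n}e^{r^2|\xi|_*^2/2},\qquad r\geq1 .
\]
Therefore $|E_1^\top\xi|_*\leq|\xi|_*$ for all $\xi$, which is (iii).

For the expansion by levels, $\mathbb K_\Lambda$ consists of the scalars $e^{i\theta}$, and strong convergence implies (i).
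\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sum}]
Suppose that $T$ is bounded. A summation method $f$ then works at time $t$ if and only if $B_f<\infty$. Indeed, \eqref{eq.sum} holds for polynomials, and the operators $f(\eps N)T$ are uniformly bounded for $\eps$ bounded away from zero. One direction follows by density, and the other by the uniform boundedness principle.

The function $e^{-\lambda^\beta}$ is bounded for $|\arg\lambda|\leq\pi/(2\beta)$ and unbounded on rays just outside that sector. So the claim about it follows from Theorem \ref{thm.mult}(ii) and (iii). A compactly supported method works if $\rho\leq1$, by \eqref{eq.uncond}. It fails if $\rho>1$, because it is not analytic on $(0,\infty)$.

Next, a method which works at time $0$ works at every time, since $f(\eps N)Tu\to Tu$ whenever $Tu\in H_\Phi$. If $h=0$, the $\pi_m$ are orthogonal and every method works. Let $h>0$ and $t=0$. By Lemma \ref{lem.gamma} and Theorem \ref{thm.mult}(ii), a bounded holomorphic extension to $\{|\arg\lambda|<\arcsin h\}$ is sufficient. Conversely, if $B_f<\infty$, then part (iii) provides a holomorphic extension. Since $t=0$, we have $B_{f^k}\leq B_f^k$. Part (iii) then gives $|f(\lambda)|^k\leq C_\lambda B_f^k$ for all $k$, so $|f|\leq B_f$ on the whole sector.
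\end{proof}

\section{Return to equilibrium at all times and all orders}\label{s.return}

Let $\tau_m$ be the indicator sequence of $\{k>m\}$. When $T$ is bounded, $T_{\tau_m}=T(1-\Pi_m)$. Since $\delta_{m+1}=\tau_m-S\tau_m$, Lemma \ref{lem.shift} and Proposition \ref{prop.lines} give
\begin{equation}\label{eq.tail}
\|T^z_{\delta_{m+1}}\|\leq(1+C_h\|E\|)\,\|T(1-\Pi_m)\|,\qquad|z|=1 .
\end{equation}

\subsection{Exact rates at a fixed time}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
By Proposition \ref{prop.lines} and Lemma \ref{lem.one},
\[
\|T\pi_m\|\asymp\sup_{|z|=1}\rho_z^m(1+m|\eta|)^{-1/4}(1+m|\eta'|)^{-1/4}.
\]
A maximizer of $\rho_z$ with the smallest count gives the lower bound $cm^{-\nu}\rho^m$. Near any maximizer, at least $4\nu$ of the numbers $|\eta|,|\eta'|$ are bounded below. Near any other point, $\rho_z$ stays away from $\rho$. The upper bound follows by compactness of the sphere.

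Define a norm on $\C\simeq\R^2$ by
\[
p_z(\mu)=\max_{w\neq0}\frac{|\mu wEz|_\Phi}{|wz|_\Phi}.
\]
It is comparable to $|\mu|$ uniformly in $z$, and $p_z(1)\leq e^{\gamma(0)}$. For a suitable $\theta_z$,
\begin{equation}\label{eq.pz}
p_z(e^{i\theta})^2=\kappa^2\max_\phi\frac{1+|\eta'|\cos(\phi+2\theta-\theta_z)}{1-|\eta|\cos\phi}.
\end{equation}
If $\eta\eta'=0$, this equals $\rho_z^2$ for all $\theta$. Hence
\begin{equation}\label{eq.both}
\rho_z>e^{\gamma(0)}\implies\eta\eta'\neq0 .
\end{equation}
In particular, $\nu=\frac12$ when $\gamma(0)<\log\rho$.

Now let $T$ be bounded. The bound $\|T(1-\Pi_m)\|\geq cm^{-\nu}\rho^m$ follows from \eqref{eq.tail}. If $\rho<1$, the matching upper bound follows by summing $\|T\pi_k\|$ over $k>m$. If $\rho>1$, it follows from $\|T(1-\Pi_m)\|\leq\|T\|+\sum_{k\leq m}\|T\pi_k\|$. If $\rho=1$ and $T$ is not compact, the remainder is bounded above by \eqref{eq.uncond}, and below by the essential norm of $T$.

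There remains the case where $\rho=1$ and $\gamma(0)<0$, so that $\nu=\frac12$. The curve $\{p_z=1\}$ encloses $0$ and $1$, and its distance from these points is bounded below uniformly in $z$. Its parametrization $\mu=e^{i\theta}/p_z(e^{i\theta})$ is uniformly Lipschitz. For a polynomial $v$, the residue theorem gives
\[
T^z_{\tau_m}v(w)=\frac1{2\pi i}\int_{p_z(\mu)=1}\frac{v(\mu\kappa w)}{\mu^{m+1}(\mu-1)}\,d\mu .
\]
On this curve $\Phi(\mu\kappa wz')\leq\Phi(wz)$, so $\|v(\mu\kappa\,\cdot)\|_{\F_\eta}\leq(|\mu|\kappa)^{-1}\|v\|_{\F_{\eta'}}$. Therefore
\begin{equation}\label{eq.contour}
\|T^z_{\tau_m}\|\leq C\int_0^{2\pi}p_z(e^{i\theta})^md\theta .
\end{equation}

Fix $r_0\in(e^{\gamma(0)},1)$. Where $\rho_z\leq r_0$, the integral is $O(r_0^m)$. On the compact set $\{\rho_z\geq r_0\}$, both $|\eta|$ and $|\eta'|$ are bounded below, by \eqref{eq.both}. Let $d$ be the distance from $2\theta-\theta_z$ to $2\pi\Z$. At least one of the two angles in \eqref{eq.pz} is at distance $d/2$ or more from $2\pi\Z$. It follows that $p_z(e^{i\theta})\leq\rho_ze^{-cd^2}\leq e^{-cd^2}$. So \eqref{eq.contour} is $O(m^{-1/2})$ uniformly in $z$, and Proposition \ref{prop.lines} gives the required upper bound.

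The statements about convergence follow from these estimates, since $\rho\leq1$ implies that $T$ is bounded.
\end{proof}

\begin{remark}\label{rem.nu}
All three exponents occur. We have $\nu=0$ if $H=0$, and $\nu=\frac12$ if $n=1$ and $H\neq0$. If $H=\opnm{diag}(h,0)$ with $h>0$ and $E(z_1,z_2)=(z_2,z_1)$, then the maximum in \eqref{eq.rho} is attained only where $z_2=0$, so $\nu=\frac14$. Multiplying $E$ by a small constant makes $T$ compact without changing $\nu$.
\end{remark}

\subsection{Estimates uniform in time}

The constant in \eqref{eq.uncond} degenerates with $E$. To avoid this, we show that for the expansion by levels the intermediate weight may be taken to be a Hermitian form. The next lemma is a relative of Ando's factorization of operators of numerical radius one \cite{An}.

\begin{lemma}\label{lem.herm}
If $\rho\leq1$, there is an invertible matrix $J$ such that
\[
2\Phi(Ez)\leq|Jz|^2\leq2\Phi(z),\qquad z\in\C^n.
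\]
\end{lemma}

\begin{proof}
Put $K=E^\top HE$ and $D=1-E^*E$, and write $D(z)=\langle Dz,z\rangle$. By \eqref{eq.rho}, $|Hz\cdot z|+|Kz\cdot z|\leq D(z)$. For $|\mu|=1$, polarization gives $2|(H+\mu K)z\cdot y|\leq D(z)+D(y)$. This means that
\[
\begin{pmatrix}D&(H+\mu K)^*\\H+\mu K&\overline D\end{pmatrix}\geq0,\qquad|\mu|=1 .
\]
By the matrix Fej\'er--Riesz theorem \cite{Ro}, such a nonnegative trigonometric polynomial of degree one equals $(V_0+\mu V_1)^*(V_0+\mu V_1)$ for some matrices $V_0,V_1$. Write $V_j=(X_j\ \ Y_j)$, where each block has $n$ columns. Comparing coefficients gives
\begin{gather*}
D=X_0^*X_0+X_1^*X_1,\qquad\overline D=Y_0^*Y_0+Y_1^*Y_1,\qquad H=Y_0^*X_0+Y_1^*X_1,\\
K=Y_0^*X_1,\qquad X_0^*X_1=X_0^*Y_1=Y_0^*Y_1=0 .
\end{gather*}

Let $R$ be the sum of the orthogonal projections onto the ranges of $X_0$ and $Y_1$. These ranges are orthogonal, so $R$ is an orthogonal projection. Also $Y_0^*RX_1=0$. Hence
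\[
Kz\cdot z=\langle(1-R)X_1z,(1-R)Y_0\bar z\rangle,\qquad
Hz\cdot z=\langle X_0z,RY_0\bar z\rangle+\langle RX_1z,Y_1\bar z\rangle .
\]
The Hermitian form $q(z)=\frac12(|(1-R)X_1z|^2+|(1-R)Y_0\bar z|^2)$ therefore satisfies $|Kz\cdot z|\leq q(z)$ and $|Hz\cdot z|\leq D(z)-q(z)$. Choose $J$ so that $|Jz|^2=|Ez|^2+q(z)$.
\end{proof}

Bounds of the following kind go back to Neretin \cite{Ne} and Olshanski \cite{Ol}. We include a short proof. For a symmetric matrix $X$, let $e_X(z)=e^{Xz\cdot z/2}$, and let $s_j(X)$ be the singular values of $X$ in decreasing order. Recall that $e_X\in\F$ exactly when $\|X\|<1$, and that $\langle e_X,e_Y\rangle_\F=\det(1-X\overline Y)^{-1/2}$.

\begin{lemma}\label{lem.gauss}
Let $V$ be invertible and $K$ symmetric, with $|Vz|^2+\Re(Kz\cdot z)\leq|z|^2$ for all $z$. Then $Wv=e_K\,v(V\cdot)$ satisfies $\|W\|^4\leq\prod_j(1-s_j(K))^{-1}$ on $\F$.
\end{lemma}

\begin{proof}
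Replacing $V$ by $rV$ with $r\to1^-$ and using Fatou's lemma, we may assume that the inequality is strict for $z\neq0$. After a change of variables, $\|Wv\|$ is a constant times the norm of $v$ for a strictly plurisubharmonic quadratic weight which exceeds $|z|^2/2$ away from $0$. The norm of such an embedding is attained at a Gaussian $e_X$ \cite[Sec.~1]{Vi22}. So $W^*We_X=\|W\|^2e_X$. Taking the inner product with $1$ gives
\[
\|W\|^2=\langle We_X,W1\rangle=\det(1-Y\overline K)^{-1/2},
\]
where $Y=K+V^\top XV$. Here $\|Y\|<1$, because $e_Y=We_X\in\F$. By H\"older's inequality for Schatten norms,
\[
4\log\|W\|\leq\sum_{p\geq1}\frac1p\big|\opnm{Tr}\big((Y\overline K)^p\big)\big|\leq\sum_{p\geq1}\frac1p\sum_js_j(K)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.unif}]
It suffices to prove \eqref{eq.unif} on polynomials, when its right-hand side is finite. Replacing $E$ by $E/\rho$ and $f(m)$ by $f(m)\rho^m$, we may assume $\rho=1$. With $J$ from Lemma \ref{lem.herm} and $V=EJ^{-1}$, we have $f(N)T=W_2f(N)W_1$, where
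\[
W_1:H_\Phi\ni u\mapsto u(V\cdot)\in\F,\qquad W_2:\F\ni v\mapsto v(J\cdot)\in H_\Phi .
\]
On $\F$, the norm of $f(N)$ is $\sup|f(m)|$.

Identify $H_\Phi$ with $\F$ through multiplication by $e_H$. Lemma \ref{lem.gauss} then applies to $W_2$ with $K=H$, giving $\|W_2\|^4\leq\prod(1-h_j)^{-1}$. It applies to $W_1$ with $K=-V^\top HV$. For this $K$, the real quadratic form $\Re(Kz\cdot z)$ has eigenvalues $\pm s_j$, where $s_j=s_j(K)$. So on a real subspace of dimension $j$,
\[
\Re(Kz\cdot z)\geq s_j|z|^2\geq s_j\big(|Vz|^2+\Re(Kz\cdot z)\big).
\]
On the image of this subspace under $V$, we get $-\Re(Hy\cdot y)\geq\frac{s_j}{1-s_j}|y|^2$. The min-max principle gives $(1-s_j)^{-1}\leq1+h_j$. Hence $\|W_1\|^4\leq\prod(1+h_j)$, which proves \eqref{eq.unif}.

For sharpness, first take $n=1$, $H=h$, $f=1$ and $E=i\sqrt l$ with $l=\frac{1-h}{1+h}$. Then $\rho=1$. For $-1<x<1$ we have $Te_{x-h}=e_{y-h}$, where $1-y=l(1+x)$. Thus
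\[
\frac{\|Te_{x-h}\|^4}{\|e_{x-h}\|^4}=\frac{1-x^2}{1-y^2}\to\frac1l,\qquad x\to-1 .
\]
In general, diagonalize $H$ by Takagi's factorization and take tensor products.

Now let $T$ be bounded. Under the same identification, it is the operator of Lemma \ref{lem.gauss} with $V=E$ and $K=H-E^\top HE$, and $|Ez|^2+|Kz\cdot z|\leq|z|^2$. In particular $\|E\|\leq1$, so the lower bound in \eqref{eq.return} follows from \eqref{eq.tail} and Lemma \ref{lem.one}. At a unit vector with $|Kz\cdot z|=\|K\|$ we find
\[
\|K\|\leq h+h|Ez|^2\leq h+h(1-\|K\|).
\]
So $(1-\|K\|)^{-1}\leq\frac{1+h}{1-h}$, and
\begin{equation}\label{eq.Tbound}
\|T\|\leq\Big(\frac{1+h}{1-h}\Big)^{n/4}.
\end{equation}
If $\rho\leq1$, the upper bound in \eqref{eq.return} follows from \eqref{eq.unif} with $f=\tau_m$. If $\rho>1$, it follows from \eqref{eq.Tbound} and from \eqref{eq.unif} applied to $T\Pi_m$.
\end{proof}

\begin{remark}\label{rem.edge}
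In Theorem \ref{thm.mult}(iii), one cannot conclude in general that $f$ is bounded on the whole sector. Let $T$ be compact with $\rho>1$, let $s_0=\tan\omega_+(t)+i$, and put
\[
f(\lambda)=\int_1^\infty e^{ir-rs_0\lambda}\,\frac{dr}r .
\]
This exponential integral is bounded and continuous on $[0,\infty)$. It has a logarithmic singularity at $i/s_0$, which lies on the ray $\arg\lambda=\omega_+(t)$. We have
\[
f(\eps N)T=\int_\eps^\infty e^{ir/\eps}Z(r)\,\frac{dr}r,\qquad Z(r)u=u(e^{-rs_0}E\,\cdot).
\]
By \eqref{eq.Tbound}, the operators $u\mapsto u(\mu E\,\cdot)$ are uniformly bounded on $\{\|\mu E\|_\Phi\leq1\}$, a set which contains $e^{-rs_0}$ for all $r\geq0$. They are therefore holomorphic in $\mu$ on its interior, which contains $0$ and $1$. So $Z(r)$ is bounded, $Z(r)=T+O(r)$ as $r\to0$, and $Z(r)=\pi_0+O(e^{-cr})$ as $r\to\infty$. The integrals of $e^{ir}/r$ over subintervals of $[1,\infty)$ are uniformly bounded, and it follows that $B_f<\infty$.
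\end{remark}

\end{document}
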